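\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{xspace}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}

\newcommand{\algoname}{\textsc{fair-bias}\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\title{Stochastic Online Metric Matching:\\ The Optimal Ratio Lies Between 1.6 and 2.4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online minimum-cost perfect matching between $n$ fixed servers in a metric and $n$ requests drawn i.i.d.\ from a known distribution. Gupta, Guruganesh, Peng and Wajc gave an $O((\log\log\log n)^2)$-competitive algorithm for this problem. Recent work has reduced the ratio to a constant: the best known upper bound is $11$, and the best known lower bound is $e/2\approx1.36$.

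We prove that the algorithm of Gupta et al.\ is $2.4$-competitive on every metric, and that no online algorithm is $1.6$-competitive. When the distribution is unknown, we improve the best ratio from $45$ to $5.6$. Our main tool is a square-root law that holds in every metric with no loss in the constant: the expected transport distance between a Dirichlet random measure and its mean, multiplied by the square root of the concentration parameter, is nondecreasing in that parameter.
\end{abstract}

\section{Introduction}

An instance of stochastic online metric matching consists of a finite metric $(\mathcal X,d)$, servers at points $s_1,\dots,s_n\in\mathcal X$ (not necessarily distinct), and a known distribution $\calD$ on $\mathcal X$. A sequence of $n$ independent requests is drawn from $\calD$. On arrival, each request must be assigned for good to a server that is still free, and we pay the distance between the two. An algorithm is \emph{$c$-competitive} if $\E[\ALG]\le c\cdot\E[\OPT]$ on every instance, where $\OPT$ is the cost of the cheapest perfect matching in hindsight.

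For adversarial requests, the optimal deterministic ratio is $2n-1$~\cite{KP,KMV}, and randomization achieves $O(\log^2n)$~\cite{BBGN}. For adversarial requests in random order, the optimal ratio is $\Theta(\log n)$~\cite{Rag}. Gupta, Guruganesh, Peng and Wajc~\cite{GGPW} showed that i.i.d.\ arrivals are much easier. Their algorithm, \algoname, is $O((\log\log\log n)^2)$-competitive on general metrics and $9$-competitive on trees.

Three concurrent papers recently obtained constant ratios on general metrics. Fakcharoenphol, Manurangsi and Vajanopath~\cite{FMV} and Fan and Kang~\cite{FK} did so for \algoname, with large constants. Bansal, Gollapudi, Jabbarzade, Panigrahi, Purohit and Roghani~\cite{BGJ} proved a ratio of $11$ for the \textsc{soar} algorithm of~\cite{CKKZ}, and of $23$ for \algoname. They asked for the best achievable constant. (They also mention having found smaller constants, which they do not state.) Our main result comes within a factor of $1.5$ of that constant.

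\begin{thm}[Main Theorem]\label{thm:main}
Algorithm \algoname, run directly on $\calD$, is $2.4$-competitive for every metric, every placement of the servers and every known distribution $\calD$.
\end{thm}

The bound holds for all $n$, with no additive term. It is also smaller than the ratio that~\cite{GGPW} proved for trees.

\medskip\noindent\textbf{Lower Bounds.} Bansal et al.~\cite{BGJ} observed that the uniform metric gives a lower bound of $e/2\approx1.359$. We improve this both for general metrics and for trees.

\begin{thm}[Lower Bounds]\label{thm:lower}
No online algorithm is $1.6$-competitive under known i.i.d.\ arrivals. Even on stars with a server at every point, no online algorithm has a ratio below $1/\ln2\approx1.443$.
\end{thm}

\medskip\noindent\textbf{Unknown Distributions.} Harada~\cite{Har} and Fakcharoenphol et al.~\cite{FMV} reduced the case of an unknown $\calD$ to the analysis of \algoname. The best ratio obtained in this way is $45$~\cite{BGJ}. Our estimates give the following, which we prove in Appendix~\ref{app:unknown}.

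\begin{thm}[Unknown Distributions]\label{thm:unknown}
The algorithm \textsc{empirical-fair-bias} of~\cite{FMV} is $5.6$-competitive under i.i.d.\ arrivals from an unknown distribution.
\end{thm}

\subsection{Our Techniques}

The cost of \algoname is a sum of transport distances between $\calD$ and uniformly random sets of servers~\cite{GGPW}. The expected optimum has a similar form. It is exactly the expected cost of transporting $\calD$ to the servers when these have independent \emph{exponential} capacities. This is the averaging identity of Xu~\cite{Xu}, and one direction of it also follows from the P\'olya urn lemma of~\cite{BGJ}. So we must compare one seminorm on $\R^n$ at sparse $0/1$ vectors and at an exponential vector.

On a tree, the comparison can be made edge by edge, and a sample of density $t$ costs about $\sqrt t$ times the optimum. Fan and Kang~\cite{FK} recovered this rate in general metrics, up to a constant factor, by clustering. Our main new ingredient is a version with no loss at all. We give the servers independent gamma weights of shape $\alpha$, and show that the expected cost of balancing these weights, divided by $\sqrt\alpha$, increases with $\alpha$. The proof is a differential inequality. It uses the metric only through one observation: the transport cost after adding some mass at a point $x$ is a Lipschitz function of $x$, and so it can serve as a dual solution for the original transport problem.

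Letting $\alpha\to\infty$ bounds all these costs by a single Gaussian quantity $G$. Three couplings then finish the proof.
\begin{itemize}
\item An antithetic pair of exponential vectors bounds $G$ by $1.152\cdot\E[\OPT]$, for every $\calD$. This replaces the reductions of~\cite{GGPW,BGJ}, which turn a ratio $c$ into $2c+1$.
\item Thresholding gamma weights of a suitable shape produces a random set of servers and loses little correlation.
\item A single copy of $\E[\OPT]$ pays for the discrepancy between $\calD$ and the servers, and also for more than a third of the remaining bound.
\end{itemize}
The last two couplings identify the free servers with the heaviest coordinates of a random vector. That idea comes from the balls-and-bins argument of~\cite{GGPW}, and it was used with exponential weights in~\cite{BGJ}.

\subsection{Further Related Work}

Before the general results above, constant ratios were known for smooth distributions on Euclidean spaces of dimension other than two; see~\cite{YY,LVY} and the references there. In the maximization version of stochastic online matching, requests adjacent to random sets of servers give the impossibility results of Manshadi, Oveis Gharan and Saberi~\cite{MOS} and of Chierichetti et al.~\cite{CGPV}. Our lower bound of $1.6$ adapts this type of instance to metric costs.

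\section{The Algorithm}

This section fixes notation and recalls \algoname. We assume throughout that $n\ge2$.

\subsection{Notation}

For a signed measure $z$ on $\mathcal X$ of total mass zero, let $\|z\|$ be the minimum cost of transporting its positive part to its negative part. This is a norm, and $\|\delta_x-\delta_y\|=d(x,y)$. Every $\ell$-Lipschitz function $f$ satisfies
\begin{equation}\label{eq:dual}
\sum_x z(x)f(x)\le \ell\cdot\|z\|.
\end{equation}
We identify a multiset of points with its counting measure. For multisets $R$ and $T$ of equal size, $\|R-T\|$ is then the cost of an optimal matching between them.

We also identify a probability vector $p\in\R^n$ with the measure $\sum_ip_i\delta_{s_i}$. For nonempty $T\subseteq[n]$, let $\nu_T$ be the uniform distribution on the servers in $T$, and let $\nu:=\nu_{[n]}$. For a distribution $\mu$ on $\mathcal X$, define a seminorm on $\R^n$ by
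\[
N_\mu(y):=\Big\|\sum_{i=1}^n y_i(\delta_{s_i}-\mu)\Big\|.
\]
Adding the same constant to all coordinates of $y$ does not change $N_\nu(y)$.

We use three random vectors in $\R^n$, each with i.i.d.\ coordinates.
\begin{itemize}
\item $X^\alpha$ has gamma coordinates of shape $\alpha$ and scale $1$, so their mean and variance are $\alpha$. In particular, $X^1$ has exponential coordinates. The vector $X^\alpha/\sum_iX^\alpha_i$ has the Dirichlet law $\Dir(\alpha,\dots,\alpha)$ and is independent of $\sum_iX_i^\alpha$.
\item $\xi^t$ has Bernoulli coordinates of mean $t$.
\item $g$ has standard Gaussian coordinates.
\end{itemize}
Finally, for a uniformly random $k$-subset $T$ of $[n]$, we set
\[
u_k:=\E\|\nu_T-\nu\|,\qquad m(t):=\E[N_\nu(\xi^t)],\qquad G:=\E[N_\nu(g)].
\]

\subsection{Algorithm Description}

Gupta et al.\ state \algoname for $\calD=\nu$ and reduce other distributions to that case. As in~\cite{FMV}, we run it directly on $\calD$.

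\begin{algorithm}[h]
\caption{\algoname~\cite{GGPW}}
\begin{algorithmic}[1]
\State $S_n\gets[n]$.
\For{$k=n,n-1,\dots,1$}
\State Find an optimal transport plan $(\pi_{x,i})_{x\in\mathcal X,\,i\in S_k}$ from $\calD$ to $\nu_{S_k}$.
\State Match the next request $r$ to server $i\in S_k$ with probability $\pi_{r,i}/\calD(r)$.
\State $S_{k-1}\gets S_k\setminus\{i\}$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lem}[Structure Lemma~\cite{GGPW}]\label{lem:structure}
Each $S_k$ is a uniformly random $k$-subset of $[n]$, and $\E[\ALG]=\sum_{k=1}^n\E\|\nu_{S_k}-\calD\|$.
\end{lem}
\begin{proof}
Given $S_k$, the pair formed by the request and its server has law $\pi$. Hence the server is uniform in $S_k$, and the expected cost of the step is $\|\nu_{S_k}-\calD\|$. The lemma follows by induction.
\end{proof}

\section{Bounds for General Metrics}\label{sec:general}

In Section~\ref{sec:opt} we bound $G$ in terms of $\E[\OPT]$. In Section~\ref{sec:sqrt} we prove the square-root law, and in Section~\ref{sec:subsets} we apply it to random sets of servers. Section~\ref{sec:main} combines these bounds.

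\subsection{The Optimum and Exponential Capacities}\label{sec:opt}

We start with the formula for the optimum. It is not new (see~\cite{Xu} and~\cite[Lemma~8]{BGJ}), but we include a proof in Appendix~\ref{app:proofs}.

\begin{lem}\label{lem:formula}
If $P\sim\Dir(1,\dots,1)$, then $\E[\OPT]=n\cdot\E\|P-\calD\|=\E[N_\calD(X^1)]$.
\end{lem}

To pass from exponentials to Gaussians we use the following one-dimensional fact, also proved in Appendix~\ref{app:proofs}. Let
\[
\kappa:=\frac{\sqrt{2/\pi}}{\ln2}<1.1512.
\]

\begin{cla}\label{cla:logistic}
Let $V$ be uniform on $(0,1)$ and let $Z$ be a standard Gaussian. Then every convex Lipschitz $f:\R\to\R$ satisfies $\E[f(Z/\kappa)]\le\E\big[f\big(\frac12\ln\frac{1-V}{V}\big)\big]$.
\end{cla}

\begin{lem}[Gaussian Bound]\label{lem:gauss}
For every $\calD$, we have $G\le\kappa\cdot\E[\OPT]$.
\end{lem}
\begin{proof}
Let $V_1,\dots,V_n$ be independent and uniform on $(0,1)$. Put $Y_i=-\ln V_i$ and $Y_i'=-\ln(1-V_i)$. Both $Y$ and $Y'$ are distributed as $X^1$. By the triangle inequality and Lemma~\ref{lem:formula},
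\[
\E\big[N_\calD\big(\tfrac12(Y-Y')\big)\big]\le\E[\OPT].
\]
The coordinates of $\frac12(Y-Y')$ are independent, with the law in Claim~\ref{cla:logistic}. Applying the claim to one coordinate at a time gives $\E[N_\calD(g)]\le\kappa\cdot\E[\OPT]$. Now write
\[
\sum_ig_i(\delta_{s_i}-\calD)=\sum_ig_i(\delta_{s_i}-\nu)+\Big(\sum_ig_i\Big)(\nu-\calD).
\]
The first term on the right depends only on the projection of $g$ orthogonal to $(1,\dots,1)$. It is therefore independent of the second term, which has mean zero. By Jensen's inequality, $\E[N_\calD(g)]\ge G$.
\end{proof}

\subsection{A Square-Root Law}\label{sec:sqrt}

The next theorem is our main technical result.

\begin{thm}[Square-Root Law]\label{thm:sqrt}
For $\theta>0$, let $w(\theta):=\E\|P-\nu\|$, where $P\sim\Dir(\theta/n,\dots,\theta/n)$. Then $\sqrt\theta\cdot w(\theta)$ is nondecreasing in $\theta$. Consequently, for all $\alpha>0$,
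\[
\E[N_\nu(X^\alpha)]\le\sqrt\alpha\cdot G.
\]
\end{thm}
\begin{proof}
The function $w$ is smooth, being the integral of a bounded function against the Dirichlet density. We fix $\theta$, write $w=w(\theta)$, and show that $w'(\theta)\ge-w/(2\theta)$.

For a probability vector $p$, an index $i$ and $\zeta\ge0$, let
\[
p^{\zeta,i}:=e^{-\zeta}p+(1-e^{-\zeta})e_i,
\]
where $e_i$ is the $i$th unit vector. Note that $(p^{\tau,i})^{\zeta,i}=p^{\zeta+\tau,i}$. Define
\[
\psi(\zeta):=\frac1n\sum_{i=1}^n\E\|P^{\zeta,i}-\nu\|-w.
\]
This function is bounded and Lipschitz, and $\psi(0)=0$.

\medskip\noindent\emph{Step 1: the derivative of $w$.} A Dirichlet vector with parameters $(\theta+\varepsilon)/n$ can be written as $(1-B)P+BQ$, where $B\sim\mathrm{Beta}(\varepsilon,\theta)$, $Q\sim\Dir(\varepsilon/n,\dots,\varepsilon/n)$, and $P,B,Q$ are independent. With $\mathrm B$ denoting the beta function, this gives
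\[
\frac{w(\theta+\varepsilon)-w(\theta)}{\varepsilon}
=\frac{1}{\varepsilon\,\mathrm B(\varepsilon,\theta)}\int_0^1\Big(\E\|(1-b)P+bQ-\nu\|-w\Big)\,b^{\varepsilon-1}(1-b)^{\theta-1}\,db.
\]
The term in large parentheses is at most $b\cdot\mathrm{diam}(\mathcal X)$ in absolute value. As $\varepsilon\to0$, we have $\varepsilon\,\mathrm B(\varepsilon,\theta)\to1$, and $Q$ converges in law to a uniformly random $e_i$. Dominated convergence and the substitution $b=1-e^{-\zeta}$ yield
\begin{equation}\label{eq:derivative}
w'(\theta)=\int_0^\infty\frac{\psi(\zeta)\,e^{-\theta\zeta}}{1-e^{-\zeta}}\,d\zeta.
\end{equation}

\medskip\noindent\emph{Step 2: a dual solution.} Fix $P$ and $\zeta$. The function
\[
x\longmapsto\big\|e^{-\zeta}P+(1-e^{-\zeta})\delta_x-\nu\big\|
\]
is $(1-e^{-\zeta})$-Lipschitz on $\mathcal X$. Applying~\eqref{eq:dual} to this function and to $z=P-\nu$, we obtain
\begin{equation}\label{eq:self}
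\sum_iP_i\,\|P^{\zeta,i}-\nu\|-\frac1n\sum_i\|P^{\zeta,i}-\nu\|\le(1-e^{-\zeta})\,\|P-\nu\|.
\end{equation}
We compute the expectation of the first sum by size-biasing. Multiplying the density of $P$ by $nP_i$ raises its $i$th parameter by one. The resulting law is that of $(1-B)P+Be_i$, with $B\sim\mathrm{Beta}(1,\theta)$ independent of $P$. Equivalently, it is the law of $P^{\tau,i}$, where $\tau$ is an independent exponential variable of rate $\theta$. Therefore
\begin{equation}\label{eq:bias}
\E\Big[\sum_iP_i\,\|P^{\zeta,i}-\nu\|\Big]=w+\Lambda(\zeta),\qquad
\Lambda(\zeta):=\E[\psi(\zeta+\tau)]=\theta e^{\theta\zeta}\int_\zeta^\infty\psi(v)e^{-\theta v}\,dv.
\end{equation}
Setting $\zeta=0$ in~\eqref{eq:bias} shows that $\Lambda(0)=0$. Differentiating the integral shows that $\Lambda'=\theta(\Lambda-\psi)$. Taking expectations in~\eqref{eq:self} now gives $\Lambda'(\zeta)\le\theta w\,(1-e^{-\zeta})$. We integrate this and use $\zeta\le\sinh\zeta$:
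\begin{equation}\label{eq:Lambda}
\Lambda(\zeta)\le\theta w\,(\zeta-1+e^{-\zeta})\le\theta w\,(\cosh\zeta-1).
\end{equation}

\medskip\noindent\emph{Step 3: integration by parts.} We have $\psi(\zeta)e^{-\theta\zeta}=-\frac1\theta\big(\Lambda(\zeta)e^{-\theta\zeta}\big)'$. Also, $\Lambda$ is bounded, and $\Lambda(\zeta)=o(\zeta)$ as $\zeta\to0$ because $\Lambda(0)=\Lambda'(0)=0$. So we can integrate~\eqref{eq:derivative} by parts with no boundary terms. Since $e^{-\zeta}/(1-e^{-\zeta})^2=1/(2\cosh\zeta-2)$, inequality~\eqref{eq:Lambda} gives
\[
w'(\theta)=-\frac1\theta\int_0^\infty\frac{\Lambda(\zeta)\,e^{-\theta\zeta}}{2(\cosh\zeta-1)}\,d\zeta
\ \ge\ -\frac w2\int_0^\infty e^{-\theta\zeta}\,d\zeta=-\frac{w}{2\theta}.
\]
This proves the first statement.

For the second, note that $\E[N_\nu(X^\alpha)]=n\alpha\cdot w(n\alpha)$, so $\E[N_\nu(X^\alpha)]/\sqrt\alpha$ is nondecreasing in $\alpha$. It equals the expectation of $N_\nu$ at the vector with coordinates $(X_i^\alpha-\alpha)/\sqrt\alpha$. These have variance one, so by the central limit theorem and uniform integrability the expectation tends to $G$ as $\alpha\to\infty$.
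\end{proof}

\subsection{Relating Gamma Weights to the Free Servers}\label{sec:subsets}

We obtain Bernoulli variables by thresholding gamma or Gaussian variables. The following claim says that this can always be done with squared correlation at least $1/1.59$. Its proof is in Appendix~\ref{app:proofs}.

\begin{cla}\label{cla:threshold}
For every $t\in(0,\frac12]$ there are a gamma or standard Gaussian variable $Z$ and a threshold $x$ such that $\xi:=\one_{\{Z>x\}}$ has mean $t$ and
\[
\Var(Z)\cdot t(1-t)\le1.59\cdot\Cov(Z,\xi)^2.
\]
\end{cla}

\begin{lem}\label{lem:bernoulli}
For all $t\in(0,1)$, we have $m(t)\le\sqrt{1.59\cdot t(1-t)}\cdot G$.
\end{lem}
\begin{proof}
Since $N_\nu(y)=N_\nu((1,\dots,1)-y)$, we have $m(t)=m(1-t)$. So assume $t\le\frac12$. Let $(Z_i,\xi_i)_{i\le n}$ be independent copies of the pair in Claim~\ref{cla:threshold}, and let $c:=\Cov(Z_1,\xi_1)>0$. Then
\[
\E[Z_i\mid\xi_1,\dots,\xi_n]=\E[Z_1]+\frac{c}{t(1-t)}\,(\xi_i-t).
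\]
Jensen's inequality and the invariance of $N_\nu$ under adding constants give
\[
\frac{c}{t(1-t)}\cdot m(t)\le\E[N_\nu(Z_1,\dots,Z_n)]\le\sqrt{\Var(Z_1)}\cdot G.
\]
The last step is Theorem~\ref{thm:sqrt} in the gamma case, and the definition of $G$ in the Gaussian case. The lemma now follows from Claim~\ref{cla:threshold}.
\end{proof}

The triangle inequality alone would bound step $k$ of the algorithm by $\E[\OPT]/n+u_k$. We next show that the first term also pays for part of the second. Let $H_k$ be the $k$th harmonic number, and put
\[
\beta_k:=\frac{k\,(H_n-H_k)}{n-k}\in[0,1]\quad\text{for }1\le k<n,\qquad\beta_n:=1.
\]

\begin{lem}\label{lem:split}
For all $k\in[n]$, we have $\E\|\nu_{S_k}-\calD\|\le\E[\OPT]/n+(1-\beta_k)\,u_k$.
\end{lem}
\begin{proof}
Let $P\sim\Dir(1,\dots,1)$, and let $T$ index its $k$ largest coordinates. Like $S_k$, the set $T$ is a uniform $k$-subset, and it is independent of the sorted values of $P$. The $j$th largest of $n$ independent exponentials has mean $H_n-H_{j-1}$. So the $k$ largest have expected sum $k(1+H_n-H_k)$, and
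\[
\E\Big[\sum_{i\in T}P_i\Big]=\frac kn\,(1+H_n-H_k)=\beta_k+(1-\beta_k)\,\frac kn.
\]
By symmetry inside $T$ and inside its complement, $\E[P\mid T]=\beta_k\nu_T+(1-\beta_k)\nu$. Hence
\[
\nu_T-\calD=\E[P-\calD\mid T]+(1-\beta_k)(\nu_T-\nu).
\]
Take norms and expectations, and apply Jensen's inequality and Lemma~\ref{lem:formula}.
\end{proof}

\subsection{Our Main Result}\label{sec:main}

It remains to sum over $k$. Following Fan and Kang~\cite{FK}, we write the sum as an integral over the sampling probability. The weights $\beta_k$ fit this representation exactly.

\begin{lem}\label{lem:integral}
Let $\beta(t):=\frac{t\ln(1/t)}{1-t}$, which lies in $[0,1]$ for $t\in(0,1)$. Then
\[
\sum_{k=1}^nu_k=\int_0^1\frac{m(t)}{t}\,dt\qquad\text{and}\qquad
\sum_{k=1}^n\beta_ku_k=\int_0^1\beta(t)\,\frac{m(t)}{t}\,dt.
\]
\end{lem}
\begin{proof}
Conditioning on the number of ones in $\xi^t$, and using $u_n=0$, we get
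\[
\frac{m(t)}{t}=\sum_{k=1}^{n-1}u_k\cdot k\binom nk t^{k-1}(1-t)^{n-k}.
\]
The coefficient of each $u_k$ integrates to $1$, which is the first identity. For the second, differentiate the beta integral in its first argument to obtain
\begin{equation}\label{eq:logbeta}
\int_0^1t^{a-1}(1-t)^{b-1}\ln(1/t)\,dt=\mathrm B(a,b)\,\big(\Psi(a+b)-\Psi(a)\big),
\end{equation}
where $\Psi$ is the digamma function. With $a=k+1$ and $b=n-k$, the coefficient of $u_k$ becomes $k\binom nk\mathrm B(k+1,n-k)(H_n-H_k)=\beta_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:structure}, \ref{lem:split}, \ref{lem:integral} and~\ref{lem:bernoulli},
\begin{align*}
\E[\ALG]&\le\E[\OPT]+\int_0^1(1-\beta(t))\,\frac{m(t)}{t}\,dt\\
&\le\E[\OPT]+\sqrt{1.59}\cdot G\int_0^1(1-\beta(t))\sqrt{\frac{1-t}{t}}\,dt.
\end{align*}
We have $\int_0^1\sqrt{(1-t)/t}\,dt=\frac\pi2$. By~\eqref{eq:logbeta} with $a=\frac32$ and $b=\frac12$, we also have $\int_0^1\beta(t)\sqrt{(1-t)/t}\,dt=\frac\pi2(2\ln2-1)$. So the last integral in the display equals $\pi(1-\ln2)<0.9641$. By Lemma~\ref{lem:gauss},
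\[
\E[\ALG]\le\big(1+1.261\cdot1.1512\cdot0.9641\big)\,\E[\OPT]\le2.4\cdot\E[\OPT].\qedhere
\]
\end{proof}

\section{Lower Bounds}

We prove the two parts of Theorem~\ref{thm:lower} separately. Both instances are so symmetric that we can bound the expected distance to the nearest free server knowing only how many servers are free. The first instance has requests at points without servers, as is allowed in~\cite[Appendix~A]{GGPW} and in~\cite{BGJ,FK,FMV}.

\begin{lem}\label{lem:lower}
For all large $n$, there is an instance on which every online algorithm has $\E[\ALG]>1.6\cdot\E[\OPT]$.
\end{lem}
\begin{proof}
Place the servers at pairwise distance $2$. For each $5$-subset $Q\subseteq[n]$, add a point $x_Q$ at distance $1$ from the servers in $Q$ and at distance $3$ from the other servers. The points $x_Q$ are at pairwise distance $2$. This is a metric, since nonzero distances lie in $\{1,2,3\}$ and any path with two unit edges has its ends at distance at most $2$. With probability $\frac12$ a request is at a uniformly random server, and otherwise it is at a uniformly random $x_Q$.

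\medskip\noindent\emph{The online cost.} If $j$ servers have been used, the expected distance from the next request to the nearest free server is $\frac jn+\frac12+\binom j5/\binom n5$. Summing over $j=0,\dots,n-1$ gives
\[
\E[\ALG]\ge\frac{n-1}2+\frac n2+\frac{n-5}6=\frac{7n}{6}-\frac43.
\]

\medskip\noindent\emph{The offline cost.} By Lemma~\ref{lem:formula}, it suffices to bound $\E\|P-\calD\|$ for $P\sim\Dir(1,\dots,1)$. Call a server \emph{cheap} for a request if it is at distance $0$ or $1$. Route as much of $\calD$ as possible to cheap servers, subject to the capacities $P$, and route the remaining mass $\rho$ arbitrarily. The cost is at most $\frac12+2\rho$.

If $A\subseteq[n]$ has size $yn$, the requests whose cheap servers all lie in $A$ have mass at most $(y+y^5)/2$. So, by the max-flow min-cut theorem,
\[
\rho\le\max_{y\in\{0,1/n,\dots,1\}}\Big[\frac{y+y^5}{2}-(\text{the sum of the $yn$ smallest coordinates of $P$})\Big].
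\]
Recall that $P$ is a normalized exponential vector. By the law of large numbers, the sum in parentheses converges in probability to $\int_0^y\ln\frac1{1-v}\,dv=y+(1-y)\ln(1-y)$. The convergence is uniform in $y$, as the sums are monotone in $y$ and the limit is continuous. Since $\rho\le1$, we conclude that
\[
\limsup_{n\to\infty}\frac{\E[\OPT]}n\le\frac12+2\max_{0\le y\le1}F(y),\qquad F(y):=\frac{y^5-y}{2}-(1-y)\ln(1-y).
\]

It remains to bound $F$. We have
\[
F'(y)=\frac12+\frac52y^4+\ln(1-y),\qquad F''(y)=\frac{10y^3(1-y)-1}{1-y}.
\]
The function $10y^3(1-y)$ is unimodal, has maximum less than $1.055$ at $y=\frac34$, and is less than $1$ at $0.65$ and at $0.85$. Hence $F''<0.4$ on $[0.65,0.85]$, and $F''<0$ elsewhere. As $F'(0.65)<-0.1$, the function $F$ decreases on $[0.65,1]$. On $[0,0.65]$ it is concave, with $F(0.45)<0.1131$ and $0<F'(0.45)<0.005$. The tangent at $0.45$ therefore gives $\max F<0.1141$. Thus $\E[\OPT]\le0.7282\,n$ for large $n$, and $\frac{7/6}{0.7282}>1.602$.
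\end{proof}

\begin{lem}\label{lem:star}
On stars with one server at every point, no online algorithm has a ratio below $1/\ln2$.
\end{lem}
\begin{proof}
Take a star with $N$ leaves and unit edges, so that $n=N+1$, and let $\lambda=\ln2$. A request is at each leaf with probability $\lambda/N$, and at the center with probability $1-\lambda$.

When $k$ servers are free, the distance from the next request to the nearest free leaf (counted as $2$ if there is none) has expectation at least $(1-\lambda)+2\lambda(1-k/N)$. Only one request is matched to the center. Summing over $k$, we get $\E[\ALG]\ge N-O(1)$.

On the other hand, $\OPT=\sum_i|L_i-1|$, where $L_i$ is the number of requests at leaf $i$. Hence $\E[\OPT]/N$ tends to $\E|\mathrm{Poisson}(\lambda)-1|=\lambda-1+2e^{-\lambda}=\ln2$.
\end{proof}

\section{Open Questions}

We have not determined the optimal competitive ratio, only that it lies between $1.6$ and $2.4$. On the stars of Lemma~\ref{lem:star}, Lemma~\ref{lem:gauss} is asymptotically tight, and Lemma~\ref{lem:bernoulli} is within one percent of tight at $t=\frac12$. So neither constant can be lowered much on its own. However, Lemma~\ref{lem:bernoulli} is far from tight on these stars when $t$ is small, and small $t$ contributes much of our bound. A better analysis might show that no metric is bad at all densities at once. In particular, is \algoname $2$-competitive?

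It is also open whether knowing the distribution helps. For unknown distributions the optimal ratio lies between $1.6$ and $5.6$, and we know of no lower bound that separates the two models.

\appendix
\section*{Appendix}

\section{Deferred Proofs of Section~\ref{sec:general}}\label{app:proofs}

\subsection{The Formula for the Optimum}

\begin{proof}[Proof of Lemma~\ref{lem:formula}]
Let $R$ and $T$ be multisets of $\ell$ points each, let $o$ be a point, and put $f(x):=\|R+\delta_o-T-\delta_x\|$. Fix an optimal matching $\sigma$ between $R$ and $T$. We claim that every edge $(r,s)$ of $\sigma$ satisfies
\begin{equation}\label{eq:edge}
f(s)=f(r)+d(r,s).
\end{equation}
The triangle inequality gives ``$\le$''. For the converse, add $o$ to $R$ and a copy $s'$ of $s$ to $T$. An optimal matching of the enlarged instance, of cost $f(s)$, is obtained by augmenting $\sigma$ along a cheapest alternating path from $o$ to $s'$. If the path visits $s$, we can end it at $s'$ at that moment instead. This is no more expensive, because the discarded part costs the same as an alternating cycle of $\sigma$, and such a cycle has nonnegative cost. So some optimal matching of the enlarged instance contains the edge $(r,s)$. Deleting this edge leaves a matching of cost at least $f(r)$, which proves~\eqref{eq:edge}.

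Summing~\eqref{eq:edge} over $\sigma$ gives $\sum_{s\in T}f(s)=\|R-T\|+\sum_{r\in R}f(r)$. Now let $o$ and the elements of $R$ be i.i.d.\ from $\calD$ and independent of $T$. Then $\E[f(r)]=\E\|R-T\|$ for each element $r$ of $R$. So, for a uniformly random $s\in T$,
\begin{equation}\label{eq:urn}
\frac{\E\|(R+\delta_o)-(T+\delta_s)\|}{\ell+1}=\frac{\E\|R-T\|}{\ell}.
\end{equation}

Let $T_n$ be the multiset of servers, and form $T_{\ell+1}$ from $T_\ell$ by duplicating a uniformly random element. Let $R_\ell$ consist of the first $\ell$ terms of an independent i.i.d.\ sequence from $\calD$. By~\eqref{eq:urn}, $\E\|R_\ell/\ell-T_\ell/\ell\|=\E[\OPT]/n$ for all $\ell\ge n$. As $\ell\to\infty$, we have $R_\ell/\ell\to\calD$ almost surely. The sequence $T_\ell$ is a P\'olya urn, so $T_\ell/\ell$ converges almost surely to some $P\sim\Dir(1,\dots,1)$. Bounded convergence gives the first equality of the lemma. The second holds because $\sum_iX_i^1$ has mean $n$ and is independent of $X^1/\sum_iX_i^1$.
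\end{proof}

\subsection{Gaussian and Logistic Variables}

Let $\Phi$ and $\varphi$ be the standard Gaussian distribution function and density.

\begin{proof}[Proof of Claim~\ref{cla:logistic}]
We use the quantile criterion for the convex order~\cite[Section~3.A]{SS}. If two variables have the same mean, the first has the smaller expectation under every convex function if and only if, for every $p\in(0,1)$, the integral of its quantile function over $[1-p,1]$ is at most that of the second.

For $Z$, this integral is $I(p):=\varphi(\Phi^{-1}(p))$. For $\frac12\ln\frac{1-V}V$ it is $\frac12h(p)$, where $h(p):=-p\ln p-(1-p)\ln(1-p)$. Put $a:=2/\kappa=\sqrt{2\pi}\ln2$. By symmetry, it suffices to show that $u:=h-aI$ is nonnegative on $[0,\frac12]$. Note that $u(0)=u(\frac12)=u'(\frac12)=0$.

Since $I''=-1/I$ and $h''=-1/(p(1-p))$, the function $u''$ has the sign of $v(p):=a\,p(1-p)-I(p)$. The function $v''=1/I-2a$ decreases on $(0,\frac12]$, so $v'$ is concave there. As $v'(0^+)=-\infty$ and $v'(\frac12)=0$, the function $v$ first decreases and then is nondecreasing. Since $v(0)=0$, the same holds for $u'$. As $u'(\frac12)=0$, the set where $u'\le0$ is an interval ending at $\frac12$. So $u$ first increases and then is nonincreasing. It vanishes at both ends of $[0,\frac12]$, and hence is nonnegative.
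\end{proof}

\subsection{Choosing the Threshold}

\begin{proof}[Proof of Claim~\ref{cla:threshold}]
Write $c:=\Cov(Z,\xi)$ and $K:=\Var(Z)\,t(1-t)/c^2$. We exhibit five families of pairs $(Z,x)$. On each family $K$ is log-convex in the parameter, so it suffices to check $K\le1.59$ at the two ends.

Let $Z$ be gamma with shape $\alpha$, and let $x>0$. Integration by parts gives $c=x^\alpha e^{-x}/\Gamma(\alpha)$. Then $K$ is the product of
\begin{align*}
\frac tc&=\int_0^\infty e^{\alpha v-x(e^v-1)}\,dv\qquad\text{and}\\
\frac{\alpha(1-t)}c&=\alpha\int_0^\infty e^{-\alpha v+x(1-e^{-v})}\,dv=\sum_{j\ge0}\frac{x^j}{(\alpha+1)\cdots(\alpha+j)}.
\end{align*}
Sums, integrals and products of log-convex functions are log-convex. The two integrals thus show that $K$ is log-convex in $x$ for fixed $\alpha$. The first integral and the series show that $K$ is log-convex in $\alpha$ for fixed $x$. As $\alpha\to0$, we have $t\to0$ and $K\to e^{2x}\int_x^\infty e^{-v}\,dv/v$. For $\alpha=\frac12$ we have $t=2(1-\Phi(\sqrt{2x}))$, and for integer $\alpha$ we have $t=e^{-x}\sum_{j<\alpha}x^j/j!$.

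If $Z$ is standard Gaussian, then $t=1-\Phi(x)$ and $c=\varphi(x)$. In this case
\[
K=\int_0^\infty e^{-xv-v^2/2}\,dv\cdot\int_0^\infty e^{xv-v^2/2}\,dv,
\]
which is again log-convex in $x$.

These formulas give the following values, rounded to four decimals.
\begin{center}
\begin{tabular}{l|cc|cc}
family & \multicolumn{2}{c|}{$t$ at the two ends} & \multicolumn{2}{c}{$K$ at the two ends}\\\hline
$x=0.85$, \ $\alpha$ from $0^+$ to $1/2$ & $0$ & $0.1923$ & $1.5547$ & $1.5711$\\
$\alpha=1$, \ $x$ from $1.7$ to $1.3$ & $0.1827$ & $0.2725$ & $1.5481$ & $1.5795$\\
$\alpha=2$, \ $x$ from $2.6$ to $2.25$ & $0.2674$ & $0.3425$ & $1.5541$ & $1.5820$\\
$\alpha=6$, \ $x$ from $6.8$ to $6.1$ & $0.3270$ & $0.4298$ & $1.5680$ & $1.5857$\\
Gaussian, \ $x$ from $0.18$ to $0$ & $0.4286$ & $0.5$ & $1.5894$ & $1.5708$
\end{tabular}
\end{center}
On each family $t$ varies continuously, and the five ranges of $t$ cover $(0,\frac12]$.
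\end{proof}

\section{Unknown Distributions}\label{app:unknown}

Let $\widehat\calD_j$ be the empirical distribution of the first $j$ requests. When request $j$ arrives, \textsc{empirical-fair-bias}~\cite{FMV} performs one step of \algoname with $\widehat\calD_j$ in place of $\calD$. The transport plan is chosen as a function of $\widehat\calD_j$ and the free set alone. The following bound is from~\cite{FMV}, and we recall its proof for completeness.

\begin{lem}[\cite{FMV}]\label{lem:efb}
This algorithm satisfies $\E[\ALG]\le\E[\OPT]+2\sum_{k=1}^nu_k$.
\end{lem}
\begin{proof}
Let $k=n-j+1$. We show by induction on $j$ that $S_k$ is uniform and independent of $\widehat\calD_{j-1}$; for $j=1$ there is nothing to prove. Since the $j$th request $r_j$ is fresh, $S_k$ is then independent of $(\widehat\calD_j,r_j)$. By exchangeability, $r_j$ has law $\widehat\calD_j$ given $\widehat\calD_j$ and $S_k$. Under the same conditioning, the chosen server is therefore uniform in $S_k$, which completes the induction. It also follows that step $j$ has expected cost
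\[
\E\|\nu_{S_k}-\widehat\calD_j\|\le u_k+\E\|\nu-\widehat\calD_j\|.
\]
Now fix an optimal matching of all $n$ requests, and pick $j$ of its edges uniformly at random. The empirical distribution of their requests has the same law as $\widehat\calD_j$. Their servers form a uniform $j$-subset, and their average length has expectation $\E[\OPT]/n$. Hence $\E\|\nu-\widehat\calD_j\|\le u_j+\E[\OPT]/n$. Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unknown}]
By Lemmas~\ref{lem:integral}, \ref{lem:bernoulli} and~\ref{lem:gauss},
\[
\sum_{k=1}^nu_k\le\frac\pi2\sqrt{1.59}\cdot\kappa\cdot\E[\OPT]\le2.3\cdot\E[\OPT].
\]
Lemma~\ref{lem:efb} then gives $\E[\ALG]\le5.6\cdot\E[\OPT]$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBGN} N.~Bansal, N.~Buchbinder, A.~Gupta and J.~Naor. A randomized $O(\log^2k)$-competitive algorithm for metric bipartite matching. \emph{Algorithmica} 68(2):390--403, 2014.
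\bibitem{BGJ} N.~Bansal, S.~Gollapudi, P.~Jabbarzade, D.~Panigrahi, M.~Purohit and M.~Roghani. A constant-competitive algorithm for stochastic online metric matching. arXiv:2612.12210, 2026.
\bibitem{CKKZ} Y.~Chen, Y.~Kanoria, A.~Kumar and W.~Zhang. Feature-based dynamic matching. \emph{Operations Research} 74(2):788--803, 2026.
\bibitem{CGPV} F.~Chierichetti, M.~Giacchini, A.~Panconesi and A.~Vattani. A new impossibility result for online bipartite matching problems. In \emph{ICALP}, 2025.
\bibitem{FMV} J.~Fakcharoenphol, P.~Manurangsi and P.~Vajanopath. $O(1)$-competitive stochastic online metric matching in general metrics. arXiv:2611.39159, 2026.
\bibitem{FK} C.~Fan and M.~Kang. Constant competitive ratios for stochastic online metric matching. arXiv:2611.40856, 2026.
\bibitem{GGPW} A.~Gupta, G.~Guruganesh, B.~Peng and D.~Wajc. Stochastic online metric matching. In \emph{ICALP}, 2019. arXiv:1904.09284.
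\bibitem{Har} T.~Harada. Online metric matching with unknown i.i.d.\ arrivals. arXiv:2611.04275, 2026.
\bibitem{KP} B.~Kalyanasundaram and K.~Pruhs. Online weighted matching. \emph{Journal of Algorithms} 14(3):478--488, 1993.
\bibitem{KMV} S.~Khuller, S.~G. Mitchell and V.~V. Vazirani. On-line algorithms for weighted bipartite matching and stable marriages. \emph{Theoretical Computer Science} 127(2):255--267, 1994.
\bibitem{LVY} Y.~Li, E.~Vitercik and M.~Yang. Smoothed analysis of online metric matching with a single sample: Beyond metric distortion. In \emph{ITCS}, 2026.
\bibitem{MOS} V.~H. Manshadi, S.~Oveis Gharan and A.~Saberi. Online stochastic matching: Online actions based on offline statistics. \emph{Mathematics of Operations Research} 37(4):559--573, 2012.
\bibitem{Rag} S.~Raghvendra. A robust and optimal online algorithm for minimum metric bipartite matching. In \emph{APPROX/RANDOM}, 2016.
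\bibitem{SS} M.~Shaked and J.~G. Shanthikumar. \emph{Stochastic Orders}. Springer, 2007.
\bibitem{Xu} Y.~Xu. Random matching between distinct distributions in two dimensions. arXiv:2610.40509, 2026.
\bibitem{YY} M.~Yang and S.~H. Yu. Online metric matching: Beyond the worst case. \emph{Operations Research} 74(1):130--140, 2026.
\end{thebibliography}

\end{document}
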